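\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2(\mathbb R)}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb R)}
\newcommand{\Pt}{\widetilde{\mathbb{RP}}{}^1}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\begin{document}
\title{Analytic foliations and higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haefliger proved that a closed manifold with finite fundamental group has no real-analytic foliation of codimension one. This leads one to ask which infinite groups are excluded in the same way. We show that all irreducible lattices in semisimple Lie groups with finite center and rank at least two are. Consequently, among closed irreducible locally symmetric spaces of noncompact type, only the real hyperbolic manifolds of odd dimension can carry such a foliation. We also obtain a version for open manifolds, and we prove that for lattices with infinite center the foliations without compact leaves are transversely projective. The last section deals with amenable fundamental groups.
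\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In \cite{Ha58}, Haefliger showed that a real-analytic foliation of codimension one has no null-homotopic closed transversal. He deduced that a closed manifold with finite fundamental group carries no such foliation. Smooth foliations of codimension one, on the other hand, exist on every closed manifold with zero Euler characteristic, by Thurston's theorem \cite{Th76}. The analytic existence problem has remained open.

\begin{que}\label{Q:main}
Which closed manifolds with zero Euler characteristic carry a real-analytic foliation of codimension one? In particular, which infinite fundamental groups prevent the existence of such a foliation?
\end{que}

Plante and Thurston \cite{PT76} found an obstruction for small groups: if the fundamental group has polynomial growth and the foliation is co-oriented, then the first Betti number is positive. Among large groups, the natural candidates are the \emph{higher rank lattices}. By this we mean irreducible lattices $\Gamma\subset G$, where $G$ is a connected semisimple Lie group without compact factors and of real rank at least two. When the center of $G$ is finite, these groups have no nontrivial orientation preserving action on the line. This was proved by Witte \cite{Wi94} in $\mathbb Q$-rank at least two and by Deroin and Hurtado \cite{DH20} in general; actions on the circle had been studied by Ghys \cite{Gh99}.

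These results do not answer Question \ref{Q:main} for lattices. The fundamental group acts on the leaf space of the universal cover, but this space need not be Hausdorff, and every countable group acts faithfully on some space of this kind (Remark \ref{R:broom}). Our first result settles the question for these groups.

\begin{THM}\label{THM:A}
Let $\Gamma\subset G$ be a higher rank lattice, where $G$ has finite center. Let $M$ be a closed manifold admitting a homomorphism $\Gamma\to\pi_1(M)$ with image of finite index. Then every $C^1$ foliation of codimension one on $M$ has a null-homotopic closed transversal. In particular, $M$ has no real-analytic foliation of codimension one.
\end{THM}

We know of no earlier result of this kind for a torsion-free cocompact lattice. For example, the closed manifolds modeled on $\mathrm{SL}_n(\R)/\mathrm{SO}(n)$, $n\ge3$, have zero Euler characteristic. They carry smooth foliations of codimension one, but no analytic one. More generally, call a locally symmetric space \emph{irreducible} if none of its finite covers is a Riemannian product.

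\begin{cor}\label{C:locsym}
If a closed irreducible locally symmetric manifold of noncompact type carries a real-analytic foliation of codimension one, then it is a real hyperbolic manifold of odd dimension.
\end{cor}

The exception is needed, because there are hyperbolic $3$-manifolds fibering over the circle. We prove nothing about hyperbolic manifolds of odd dimension at least five.

Haefliger's theorem on closed transversals requires no compactness. It remains true when the trivial group is replaced by a lattice.

\begin{THM}\label{THM:B}
Let $\Gamma\subset G$ be a higher rank lattice, where $G$ has finite center. Let $\F$ be a real-analytic foliation of codimension one on an arbitrary manifold $M$, and let $\varphi:\Gamma\to\pi_1(M)$ be a homomorphism. Then no closed transversal of $\F$ is freely homotopic to an element of $\varphi(\Gamma)$. If $\varphi(\Gamma)$ has finite index, then $\F$ has no closed transversal at all.
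\end{THM}

Lattices with infinite center do occur as fundamental groups. Indeed, if the Lie algebra of $G$ has a factor $\mathfrak{sl}_2(\R)$, then it has a subalgebra of codimension one, which defines an analytic foliation on $\Gamma\backslash G$. These examples account for the transverse structure in general. We denote by $\Pt$ the universal cover of the projective line, with its usual action of $\SLt$.

\begin{THM}\label{THM:C}
Let $\Gamma\subset G$ be a higher rank lattice, and let $M$ be a closed manifold whose fundamental group is a quotient of $\Gamma$. Let $\F$ be a smooth co-oriented foliation of codimension one on $M$ without null-homotopic closed transversal. Then there exist a surjective homomorphism $\rho:G\to\SLt$ and a non-empty saturated open set $U\subset M$ such that
\begin{enumerate}
\item the boundary of $U$ is a finite union of compact leaves, and every leaf contained in $U$ is dense in $U$;
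\item on the preimage $\tilde U$ of $U$ in the universal cover, the leaves are the fibers of a smooth surjective $\rho$-equivariant submersion $\tilde U\to\Pt$.
\end{enumerate}
In particular, if $\F$ has no compact leaf, then it is minimal and transversely projective. If $\F$ is analytic, then the projective structure is compatible with its transverse analytic structure.
\end{THM}

This gives a complete answer to Question \ref{Q:main} for the corresponding homogeneous spaces.

\begin{cor}\label{C:homog}
Let $\Gamma\subset G$ be a cocompact higher rank lattice. Then $\Gamma\backslash G$ carries a real-analytic foliation of codimension one if and only if $\mathfrak{sl}_2(\R)$ is a factor of the Lie algebra of $G$.
\end{cor}

Behind these theorems lies an alternative which holds for every finitely generated group. A \emph{quasi-tree} is a connected graph quasi-isometric to a tree.

\begin{THM}\label{THM:D}
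Let $\Lambda$ be a finitely generated group acting by orientation preserving homeomorphisms on a simply connected, not necessarily Hausdorff, one-manifold $V$. Then at least one of the following holds.
\begin{enumerate}
\item\label{I:D1} The group $\Lambda$ fixes pointwise a non-empty open subset of $V$.
\item\label{I:D2} The group $\Lambda$ has a nontrivial left-orderable quotient.
\item\label{I:D3} The group $\Lambda$ acts isometrically and coboundedly on an unbounded quasi-tree.
\end{enumerate}
\end{THM}

For lattices with finite center, the last two cases are ruled out by two deep results, which we use as black boxes. One is the theorem of Deroin and Hurtado. The other is the classification of actions on hyperbolic spaces by Bader, Caprace, Furman and Sisto \cite{BCFS}, which extends work of Haettel \cite{Hae20}.

The proof of Theorem \ref{THM:D} is elementary, and several of its ideas have appeared before. Decomposing paths of $V$ into monotone pieces is a basic tool in the work of Barbot \cite{Bar98} and of Roberts, Shareshian and Stein \cite{RSS03}. Barthelm\'e, Mann, Paulet and Zalloum \cite[Proposition 2.8]{BMPZ} attach a similar quasi-tree to a bifoliated plane. Finally, Duchesne and Monod \cite{DM18} proved that a higher rank lattice acting on a dendrite preserves a point or a pair of points; our Proposition \ref{P:latticegerm} is a close relative of their theorem.

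The same alternative extends the obstruction of Plante and Thurston, up to a double cover, from groups of polynomial growth to amenable groups.

\begin{THM}\label{THM:E}
Let $M$ be a closed manifold with amenable fundamental group. If $M$ carries a co-oriented $C^1$ foliation of codimension one without null-homotopic closed transversal, for instance an analytic one, then $M$ or a double cover of $M$ has positive first Betti number.
\end{THM}

Section \ref{S:leaf} contains the background on leaf spaces. Theorem \ref{THM:D} is proved in Section \ref{S:actions} and applied to Theorem \ref{THM:A} in Section \ref{S:closed}. Sections \ref{S:transversals}, \ref{S:center} and \ref{S:amenable} are devoted to Theorems \ref{THM:B}, \ref{THM:C} and \ref{THM:E} respectively.

\section{Leaf spaces}\label{S:leaf}

We fix here the terminology and recall the properties of leaf spaces that will be needed, see \cite{HR57,Ha58,Bar98}.

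\subsection{Foliations}
The ambient manifold $M$ is smooth, connected and without boundary. Foliations are nonsingular, of codimension one, and of class at least $C^1$. A foliation is \emph{smooth} if it is defined by local $C^\infty$ submersions to $\R$. We call it \emph{analytic} if, in addition, the transition maps between these submersions are real-analytic. This includes real-analytic foliations in the usual sense.

A \emph{closed transversal} is an immersed loop transverse to the leaves. We say that a foliation is \emph{essential} if none of its closed transversals is null-homotopic. This property passes to covering spaces. Analytic foliations are essential by Haefliger's theorem.

\subsection{Simply connected one-manifolds}\label{SS:onemanifolds}

\begin{dfn}
A simply connected one-manifold is a connected, oriented, second countable, not necessarily Hausdorff one-manifold $V$ such that $V-\{x\}$ is disconnected for every $x\in V$.
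\end{dfn}

Every component of $V-\{x\}$ accumulates at $x$, so there are exactly two of them. We denote by $V^+(x)$ the one containing the points just above $x$ in an oriented chart, and by $V^-(x)$ the other one. The point $x$ \emph{separates} two points if they lie in different components. A connected open subset of $V$ is again a simply connected one-manifold.

A path is \emph{increasing} if it is locally strictly increasing in oriented charts. We write $x<y$ if there is an increasing path from $x$ to $y$, and we then say that $x$ and $y$ are \emph{comparable}. A path can leave $V^+(x)$ only through $x$, whereas an increasing path reaches $x$ from $V^-(x)$. Therefore
\begin{equation}\label{E:up}
y\in V^+(x)\cup\{x\}\ \text{ and }\ y<z\quad\Longrightarrow\quad z\in V^+(x),
\end{equation}
and symmetrically for $V^-(x)$. It follows that increasing paths are injective and that $<$ is a strict partial order.

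The interior points of an increasing path from $x$ to $y$ are exactly the points separating $x$ from $y$. So the image of the path depends only on $x$ and $y$. We denote it by $[x,y]$, and we use the usual notation for open and half-open arcs. The arc $(x,y)$ is open in $V$. An \emph{interval} is an open subset of $V$ homeomorphic to $\R$. It is totally ordered and contains the arc between any two of its points.

\begin{rem}\label{R:broom}
Given a countable group $\Lambda$, take $\Lambda\times\R$ and identify $(\gamma,t)$ with $(\delta,t)$ for all $\gamma,\delta\in\Lambda$ and $t<0$. The result is a simply connected one-manifold on which $\Lambda$ acts faithfully. Thus in case (\ref{I:D1}) of Theorem \ref{THM:D} the action need not be trivial.
\end{rem}

\subsection{The leaf space of an essential foliation}\label{SS:leafspace}
Let $\F$ be an essential foliation on $M$. Let $\tilde\F$ be its lift to the universal cover $\tilde M$, endowed with a co-orientation, and let $\pi:\tilde M\to V$ be the projection to the space of leaves of $\tilde\F$.

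A transverse arc meeting a leaf of $\tilde\F$ twice would give a closed transversal in $\tilde M$. Hence every leaf meets every foliation chart in at most one plaque. In particular it is a closed hypersurface, and it disconnects the simply connected manifold $\tilde M$. So $V$ is a simply connected one-manifold, with charts given by transverse arcs, and $\pi$ is open. The atlas of $V$ and the action of $\pi_1(M)$ are $C^1$, smooth or analytic according to the regularity of $\F$. The action preserves the orientation when $\F$ is co-oriented.

\subsection{Germs of rays}
A \emph{ray} of $V$ is the image of an increasing or decreasing path $[0,\infty)\to V$. Its \emph{tails} are the images of the half-lines $[t,\infty)$. Two rays have the same \emph{germ} if they have a common tail. Rays are allowed to converge. For instance, an orientation preserving group which fixes a point fixes two germs.

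\begin{lemma}\label{L:germs}
Let $\Lambda$ act on $V$ preserving the orientation and the germ of a ray $R$. Let $F\subset V$ be an invariant subset meeting every tail of $R$, and let $N$ be the set of elements of $\Lambda$ fixing pointwise the intersection of $F$ with some tail. Then $N$ is a normal subgroup and $\Lambda/N$ is left-orderable.
\end{lemma}
\begin{proof}
The argument is the usual one for germs of homeomorphisms. Fix a nonprincipal ultrafilter on $\mathbb N$. Consider the sequences in $F$ which eventually lie in every tail of $R$, and identify two of them if they agree on a set of the ultrafilter. We obtain a totally ordered set, on which $\Lambda$ acts preserving the order and with kernel $N$. A group acting faithfully by automorphisms of a totally ordered set is left-orderable.
\end{proof}

\section{Group actions on simply connected one-manifolds}\label{S:actions}

Throughout this section $V$ is a simply connected one-manifold, and all actions on $V$ preserve the orientation.

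\subsection{The comparability graph}
Let $T(V)$ be the graph with vertex set $V$ in which two points are joined by an edge when they are comparable. It is connected because $V$ is. We denote its distance by $d$.

\begin{lemma}\label{L:cut}
Let $x=x_0,x_1,\ldots,x_n=y$ be a geodesic of $T(V)$.
\begin{enumerate}
\item\label{I:cut1} If $s$ separates $x$ from $y$, then every edge path from $x$ to $y$ has a vertex adjacent to $s$, and
\begin{equation}\label{E:add}
d(x,y)=d(x,s)+d(s,y)-1 .
\end{equation}
\item\label{I:cut2} If $1<k<n$, then the arc between $x_{k-1}$ and $x_k$ contains a point $s$ which separates $x$ from $y$ and satisfies $d(x,s)=k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{I:cut1}), assume that $x\in V^-(s)$ and $y\in V^+(s)$. Let $u_0,u_1,\ldots$ be an edge path from $x$ to a point outside $V^-(s)$, and let $u_j$ be its first vertex outside $V^-(s)$. By (\ref{E:up}) we have $u_{j-1}<s\le u_j$, which proves the first assertion. Applied to the geodesic, this gives $d(x,s)\le j$ and $d(s,y)\le n-j+1$. Hence $d(x,s)+d(s,y)-1\le n$.

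Applied to a geodesic from $x$ to $s$, the same observation shows that its last edge is increasing. Symmetrically, the first edge of a geodesic from $s$ to $y$ is increasing. These two edges can be replaced by a single one, which gives the opposite inequality.

For (\ref{I:cut2}), let $J_i$ be the arc between $x_{i-1}$ and $x_i$, endpoints included. Since the path is geodesic, the directions of its edges alternate, $J_i\cap J_j=\emptyset$ for $|i-j|\ge2$, and neither $x_{k-2}$ nor $x_{k+1}$ lies on $J_k$. The arcs $J_{k-1}$ and $J_k$ leave $x_{k-1}$ in the same direction, and their other common points are interior to $J_{k-1}$. So $J_{k-1}\cap J_k$ is open in $J_k$, and likewise $J_{k+1}\cap J_k$. These two sets are disjoint and non-empty, so they do not cover $J_k$. A point $s\in J_k$ outside of them is interior to $J_k$ and lies on no other $J_i$. Hence it separates $x$ from $y$. Finally $d(x,s)\le k$ and $d(s,y)\le n-k+1$, and both are equalities by (\ref{E:add}).
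\end{proof}

\begin{prop}\label{P:quasitree}
The graph $T(V)$ is a quasi-tree.
\end{prop}
\begin{proof}
Manning's bottleneck criterion \cite[Theorem 4.6]{Man05} says that a geodesic space is quasi-isometric to a tree if, for some constant $\Delta$, any two points have a midpoint $m$ such that every path between them passes within $\Delta$ of $m$. Up to enlarging $\Delta$, it is enough to treat two vertices at distance $n\ge3$. Apply Lemma \ref{L:cut} (\ref{I:cut2}) with $k=\lceil n/2\rceil$. The resulting point $s$ is at distance at most $2$ from the midpoint of the geodesic, and every path between the two vertices passes within distance $1$ of $s$.
\end{proof}

\subsection{Fixed points at infinity}\label{SS:hyperbolic}
We will use three facts from Gromov's classification of isometric actions on a geodesic hyperbolic space, see \cite[Section 3]{CCMT}.
\begin{enumerate}
\item[(H1)] A cobounded action on an unbounded space has a loxodromic element.
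\item[(H2)] A group with unbounded orbits and no loxodromic element has exactly one limit point.
\item[(H3)] A group with a loxodromic element and no nonabelian free subgroup preserves a set of one or two boundary points.
\end{enumerate}
In general, a fixed boundary point only yields a quasimorphism. For $T(V)$ the exact formula (\ref{E:add}) yields a homomorphism. This will matter for lattices with infinite center, which do have unbounded quasimorphisms.

\begin{lemma}\label{L:busemann}
Let $\Lambda$ act on $V$. Assume that $T(V)$ is unbounded, that the action on $T(V)$ is cobounded, and that it preserves a set of one or two boundary points. Then a subgroup of index at most two in $\Lambda$ has a nonzero homomorphism to $\Z$.
\end{lemma}
\begin{proof}
We may assume that $\Lambda$ fixes a boundary point $\xi$. Fix $x,y\in V$ and put $k=d(x,y)+2$. We claim that
\begin{equation}\label{E:busemann}
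d(x,p)-d(y,p)=d(x,q)-d(y,q)
\end{equation}
whenever the Gromov product $(p|q)_x=\frac12\left(d(x,p)+d(x,q)-d(p,q)\right)$ exceeds $k$.

Indeed, in that case $d(x,p)>k$, so some point $s$ with $d(x,s)=k$ separates $x$ from $p$. Since $d(x,y)<k$, formula (\ref{E:add}) shows that $y$ is in the same component of $V-\{s\}$ as $x$. If $q$ were not in the component of $p$, we would have
\[
d(p,q)\ge d(p,s)+d(s,q)-1\ge d(x,p)+d(x,q)-2k ,
\]
that is $(p|q)_x\le k$. Therefore $s$ separates $\{x,y\}$ from $\{p,q\}$, and both sides of (\ref{E:busemann}) are equal to $d(x,s)-d(y,s)$.

By the claim, the integer $\beta(x,y)=\lim_{p\to\xi}\left(d(x,p)-d(y,p)\right)$ is well defined. The function $\beta$ is $\Lambda$-invariant and satisfies $\beta(x,z)=\beta(x,y)+\beta(y,z)$. Thus $\chi(\gamma)=\beta(x,\gamma x)$ is a homomorphism. By (H1) there is a loxodromic element $\gamma$, and after inverting it we may assume that $\gamma^nx\to\xi$. Then
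\[
\chi(\gamma)=\lim_n\left(d(x,\gamma^nx)-d(x,\gamma^{n-1}x)\right)=\lim_n\frac{d(x,\gamma^nx)}{n}>0 .\qedhere
\]
\end{proof}

\subsection{Bounded orbits}

\begin{prop}\label{P:bounded}
A group $\Lambda$ acting on $V$ with a bounded orbit in $T(V)$ fixes the germ of a ray.
\end{prop}
\begin{proof}
Let $O$ be a bounded orbit. We may assume that it has at least two points. Let $r\ge1$ be the minimum of the function $z\mapsto\max_{o\in O}d(z,o)$ on $V$, and let $C$ be the invariant set where it is attained.

Suppose that $s$ separates two points $z,w\in C$. Every $o\in O-\{s\}$ is separated by $s$ from $z$ or from $w$. So (\ref{E:add}) gives
\[
d(s,o)\le r+1-\min\{d(z,s),d(w,s)\}.
\]
Hence $s\in C$, and $s$ is adjacent to $z$ or to $w$. If we had $d(z,w)\ge3$, then Lemma \ref{L:cut} (\ref{I:cut2}) with $k=2$ would contradict this. Thus $C$ has diameter at most two, and it contains every point separating two of its points.

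We next select a non-empty invariant subset $C'\subset C$ such that
\begin{enumerate}
\item[(a)] if $z\in C'$ and $v\in C\cap V^-(z)$, then $v<z$;
\item[(b)] if $z<w$ are in $C'$, then $[z,w]\subset C'$.
\end{enumerate}
If $C$ is totally ordered, we take $C'=C$. Otherwise $C$ contains two points at distance two. They have a common upper bound or a common lower bound, and by reversing the orientation we may assume the former. Each of them then lies on the positive side of the other. So the set
\[
C'=\{z\in C \mid d(z,z')=2\ \text{for some}\ z'\in C\cap V^+(z)\}
\]
is non-empty. In (a), the point $z$ separates $v$ from $z'$. So $2\ge d(v,z')=d(v,z)+1$, and $v<z$. In (b), let $v\in(z,w)$ and let $w'$ be a point associated with $w$ as in the definition of $C'$. Then $v\in C$ and $w'\in V^+(w)\subset V^+(v)$. Moreover $d(v,w')=2$ by (\ref{E:add}), since $w$ separates $v$ from $w'$. Hence $v\in C'$.

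For $z\in C'$ put $R_z=\{w\in C'\mid w\ge z\}$. This set is totally ordered. Indeed, let $v,w$ be distinct points of $R_z-\{z\}$. If $v\in V^-(w)$, then $v<w$ by (a). If $v\in V^+(w)$, then $[z,v]$ passes through $w$, so $w<v$. By (b) and second countability, $R_z$ is either an increasing ray or has a largest element. In the first case, let $e(z)$ be the germ of $R_z$. In the second case, let $e(z)$ be the germ of a decreasing ray converging to the largest element. The map $z\mapsto e(z)$ is equivariant, and it remains to prove that it is constant.

If $z<w$ in $C'$, then $R_w$ is a final segment of $R_z$, so $e(z)=e(w)$. Now let $z,w\in C'$ be at distance two. By (a) we have $w\in V^+(z)$. An increasing path from $V^-(z)$ to $w$ would pass through $z$, so $z$ and $w$ have no common lower bound. Let $u$ be a common upper bound. The intersection $[z,u]\cap[w,u]$ is a final segment of both arcs. It contains neither $z$ nor $w$, so it is open in both. Hence
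\[
[z,u]\cap[w,u]=(a,u]=(b,u]
\]
for some $a\in[z,u)$ and $b\in[w,u)$. If $a\ne z$, then $a$ separates $z$ from $w$, because $[w,u]$ avoids $a$. In that case $a\in C$, $w\in V^+(a)$ and $d(a,w)=2$. So $a\in C'$ in all cases, and likewise $b\in C'$. We get $e(z)=e(a)$ and $e(w)=e(b)$.

The points above $a$ are the same as the points above $b$, so $R_a-\{a\}=R_b-\{b\}$. If this set contains a point $v$, then $e(a)=e(v)=e(b)$. If it is empty, then $e(a)$ and $e(b)$ are both the germ of the decreasing ray $(a,u]=(b,u]$.
\end{proof}

\begin{cor}\label{C:dichotomy}
Let $\Lambda$ be a finitely generated group acting on $V$. Either $\Lambda$ fixes the germ of a ray, or there is an invariant connected open set $V'\subset V$ such that $T(V')$ is unbounded and $\Lambda$ acts coboundedly on it.
\end{cor}
\begin{proof}
Choose $x\in V$ and a connected finite union of intervals $Q$ containing $x$ and its images under a finite generating set. The open set $V'=\Lambda Q$ is connected. Since $Q$ is bounded in $T(V')$, the action on $T(V')$ is cobounded. If $T(V')$ is bounded, we apply Proposition \ref{P:bounded} to $V'$.
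\end{proof}

\subsection{Proof of Theorem \ref{THM:D}}
By Corollary \ref{C:dichotomy} and Proposition \ref{P:quasitree}, either (\ref{I:D3}) holds or $\Lambda$ fixes the germ of a ray $R$. In the latter case we apply Lemma \ref{L:germs} with $F=V$. If $N\ne\Lambda$, then (\ref{I:D2}) holds. If $N=\Lambda$, then finitely many generators fix pointwise a common tail of $R$, and (\ref{I:D1}) holds.
\qed

\section{Closed manifolds with higher rank fundamental group}\label{S:closed}

\subsection{Rigidity of lattices}
Let $\Gamma\subset G$ be a higher rank lattice, and let $Z$ be its intersection with the center of $G$. The groups $\Gamma$ and $Z$ are finitely generated, and $\Gamma/Z$ is an irreducible arithmetic lattice in the adjoint group of $G$, see \cite[Chapter IX]{Mar91}. Subgroups of finite index in $\Gamma$ are again higher rank lattices.

The first assertion below is due to Kazhdan and Margulis, see \cite[Proposition 2.1]{DH20}. The other two are \cite[Theorems 1.3 and 1.1]{DH20}; the last one relies on \cite{Gh99}.

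\begin{thm}\label{T:DH}
Let $\Gamma\subset G$ be a higher rank lattice.
\begin{enumerate}
\item\label{I:DH1} Every homomorphism $\Gamma\to\Z$ is zero.
\item\label{I:DH2} If $G$ has finite center, then every orientation preserving action of $\Gamma$ on $\R$ is trivial. Equivalently, $\Gamma$ has no nontrivial left-orderable quotient.
\item\label{I:DH3} If $\Gamma$ acts on $\R$ preserving the orientation and without global fixed point, then there are a surjective homomorphism $\rho:G\to\SLt$ and a proper continuous nondecreasing $\rho$-equivariant map $\R\to\Pt$.
\end{enumerate}
\end{thm}

In \cite{DH20}, assertion (\ref{I:DH3}) is stated for left-orderable lattices. The general case follows at once. If $N$ is the kernel of the action, then $\Gamma/N$ is infinite, so $NZ$ has infinite index by (\ref{I:DH1}). Margulis' normal subgroup theorem gives $N\subset Z$, and $\Gamma/N$ is a left-orderable lattice in $G/N$.

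We also need the following consequence of \cite[Theorem 1.1]{BCFS}; cobounded actions are discussed in Section 1.3 of that paper.

\begin{thm}\label{T:BCFS}
If $\Gamma/Z$ acts isometrically and coboundedly on an unbounded geodesic hyperbolic space, then this space is quasi-isometric to the symmetric space of a rank one factor of $G$.
\end{thm}

\subsection{An invariant germ}

\begin{prop}\label{P:latticegerm}
Let a higher rank lattice $\Gamma\subset G$ act on a simply connected one-manifold $V$, preserving the orientation. Then $\Gamma$ fixes the germ of a ray. If $G$ has finite center, then $\Gamma$ fixes pointwise a non-empty open set.
\end{prop}
\begin{proof}
Suppose that no germ is fixed. By Corollary \ref{C:dichotomy}, $\Gamma$ acts coboundedly on an unbounded quasi-tree $T=T(V')$. By Lemma \ref{L:busemann} and Theorem \ref{T:DH} (\ref{I:DH1}), it preserves no set of one or two boundary points.

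The fixed points of a loxodromic element of $Z$ would form such a set, since $Z$ is central. So would a unique limit point of $Z$. By (H2), the orbits of $Z$ are therefore bounded. Their diameters are uniformly bounded, because $Z$ is normal and the action of $\Gamma$ is cobounded. Thus the quotient graph $T/Z$ is quasi-isometric to $T$, and $\Gamma/Z$ acts coboundedly on it. By Theorem \ref{T:BCFS}, $T$ is quasi-isometric to a rank one symmetric space. This is absurd: the boundary of such a space is a sphere of positive dimension, whereas the boundary of a tree is totally disconnected.

For the last assertion, apply Lemma \ref{L:germs} with $F=V$. We get $N=\Gamma$ by Theorem \ref{T:DH} (\ref{I:DH2}), and $\Gamma$ fixes a tail pointwise because it is finitely generated.
\end{proof}

\subsection{Invariant leaves}
On a closed manifold, a single fixed point will be enough for a contradiction. The argument is a variant of global Reeb stability. It uses Thurston's lemma \cite{Th74}: a nontrivial finitely generated group of germs of orientation preserving $C^1$ diffeomorphisms of $(\R,0)$ has a nonzero homomorphism to $\R$.

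\begin{lemma}\label{L:nofixed}
Let $\F$ be a co-oriented essential foliation on a closed manifold $M$ with $H^1(M,\R)=0$. Then $\Lambda=\pi_1(M)$ has no global fixed point in the leaf space $V$.
\end{lemma}
\begin{proof}
Let $E\subset V$ be the set of global fixed points. It is open by Thurston's lemma. Choose a smooth vector field on $M$ positively transverse to $\F$, and let $\phi_t$ be the lift of its flow to $\tilde M$. The orbits of $\phi_t$ project to increasing paths in $V$.

We claim that $E$ is closed. Suppose that $p\in\overline E-E$. Reversing the co-orientation if necessary, we may assume that $E$ accumulates at $p$ from below. If $e<e'$ are in $E$, then the arc $[e,e']$ is invariant and Hausdorff. So $E\cap[e,e']$ is both closed and open in it, and $[e,e']\subset E$. Consequently $[e,p)\subset E$ for some $e<p$.

For $\gamma\in\Lambda$ we have $[e,\gamma p]=[e,p)\cup\{\gamma p\}$, and $[e,p)$ is disjoint from $\Lambda p$. Hence no two points of $\Lambda p$ are comparable. So $\Lambda p$ meets every interval in at most one point, and the corresponding leaf of $\F$ is compact. In other words, the stabilizer $H$ of $p$ acts cocompactly on $L=\pi^{-1}(p)$.

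Write $L=HK$ with $K$ compact, and choose $\varepsilon>0$ such that $\pi(\phi_t(K))\subset(e,p)$ for $-\varepsilon\le t<0$. The collar
\[
B=\phi_{[-\varepsilon,0]}(L)=H\cdot\phi_{[-\varepsilon,0]}(K)
\]
is closed in $\tilde M$. Since $H$ acts trivially on $(e,p)$, the set $\pi(\phi_{-\varepsilon}(L))=\pi(\phi_{-\varepsilon}(K))$ is a compact subset of $(e,p)$. Choose $y\in(e,p)$ above it. The leaf $L'=\pi^{-1}(y)$ meets $B$, and it meets it only inside the open set $\phi_{(-\varepsilon,0)}(L)$. Being connected, $L'$ is contained in $B$. As $L'$ is $\Lambda$-invariant, it is also contained in $\gamma B$ for every $\gamma\in\Lambda$. An orbit of the flow through $L'$ therefore meets both $L$ and $\gamma L$. The points $p$ and $\gamma p$ are not comparable, so they are equal. Thus $p\in E$, a contradiction which proves the claim.

If $E$ is non-empty, it follows that $E=V$, and $\pi$ descends to a continuous map $f:M\to V$. Let $m\in M$ be a recurrent point of the flow on $M$, still denoted by $\phi_t$, and put $s=f(\phi_1(m))$. Then $f(m)\in V^-(s)$, while $f(\phi_t(m))\in V^+(s)$ for all $t>1$. This contradicts recurrence.
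\end{proof}

\subsection{Proof of Theorem \ref{THM:A}}
Suppose that $M$ carries an essential foliation $\F$. After passing to a finite cover of $M$ and to a subgroup of finite index in $\Gamma$, we may assume that $\F$ is co-oriented and that $\Gamma\to\pi_1(M)$ is onto. Then $H^1(M,\R)=0$ by Theorem \ref{T:DH} (\ref{I:DH1}). Proposition \ref{P:latticegerm} gives a global fixed point in the leaf space, which contradicts Lemma \ref{L:nofixed}.
\qed

\subsection{Proof of Corollary \ref{C:locsym}}
In rank at least two, a subgroup of finite index of the fundamental group is a higher rank lattice in the identity component of the isometry group of the universal cover. So Theorem \ref{THM:A} applies. In rank one, the compact dual is a sphere or a complex, quaternionic or octonionic projective space. By Hirzebruch proportionality, the Euler characteristic is nonzero unless this dual is a sphere of odd dimension. A closed manifold with nonzero Euler characteristic has no foliation of codimension one.
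\qed

\section{Closed transversals}\label{S:transversals}

Lemma \ref{L:nofixed} is not available on an arbitrary manifold. Its role is played by analytic continuation.

\begin{lemma}\label{L:analytic}
Let $\gamma$ be an orientation preserving analytic diffeomorphism of an analytic simply connected one-manifold $V$. If $\gamma$ fixes pointwise a non-empty open set, then no point $x\in V$ is comparable with $\gamma x$.
\end{lemma}
\begin{proof}
Let $W$ be the interior of the fixed point set of $\gamma$. If $e<e'$ are in $W$, then $\gamma$ preserves $[e,e']$, so $[e,e']\subset W$ by the identity theorem.

Suppose that $x$ and $\gamma x$ are comparable; in particular $x\notin W$. Take a path $c:[0,1]\to V$ from a point of $W$ to $x$. Put $t=\sup c^{-1}(W)$ and $p=c(t)$. Then $p\in\overline W-W$. Up to reversing the orientation, $W$ accumulates at $p$ from below, and so $(e,p)\subset W$ for some $e<p$. We have $\gamma p\ne p$, since otherwise the identity theorem would give $p\in W$.

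Put $H=V^+(p)\cup\{p\}$. A path can pass from $H$ to $V^-(p)$ only through $(e,p)$, and $c$ avoids $W$ after time $t$. Hence $x\in H$. The points $\gamma p$ and $\gamma^{-1}p$ lie in the closure of $(e,p)$ and are different from $p$, so they belong to $V^-(p)$. Thus the connected set $\gamma H$ meets $V^-(p)$ and does not contain $p$. It is therefore disjoint from $H$. But $x\in H$ and $\gamma x\in\gamma H$, so by (\ref{E:up}) the larger of these two points lies in both sets. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{THM:B}}
The foliation is essential, and $\pi_1(M)$ acts analytically on its leaf space $V$. Let $\Gamma_0\subset\Gamma$ be the subgroup of index at most two which preserves the orientation of $V$. By Proposition \ref{P:latticegerm}, $\varphi(\Gamma_0)$ fixes pointwise a non-empty open set.

Suppose that a closed transversal is freely homotopic to $\gamma\in\varphi(\Gamma)$. It lifts to a transverse line in $\tilde M$ on which $\gamma$ acts by a nontrivial translation. This line projects homeomorphically onto an interval of $V$. So $\gamma$ preserves the orientation of $V$, that is $\gamma\in\varphi(\Gamma_0)$, and the points of this interval are comparable with their images. This contradicts Lemma \ref{L:analytic}.

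If $\varphi(\Gamma)$ has finite index, then a positive power of any loop lies in it. The powers of a closed transversal are closed transversals, so the last assertion follows.
\qed

\section{Lattices with infinite center}\label{S:center}

When the center is infinite, the lattice may act nontrivially on the invariant germ. We use a central element to extend this germ to an invariant line.

\begin{prop}\label{P:line}
Let a higher rank lattice $\Gamma$ act on a simply connected one-manifold $V$, preserving the orientation and without global fixed point. Then there are a $\Gamma$-invariant interval $A\subset V$ and an element $z\in Z$ without fixed point in $A$.
\end{prop}
\begin{proof}
By Proposition \ref{P:latticegerm}, $\Gamma$ fixes the germ of a ray $R$, which we may assume increasing. Let $z_1,\ldots,z_k$ generate $Z$, and let $R'$ be a tail of $R$ which is mapped into $R$ by all the $z_i^{\pm1}$.

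Suppose that each $z_i$ has a fixed point in every tail. We show by induction on $j$ that $z_1,\ldots,z_j$ have a common fixed point in every tail. Let $x\in R'$ be fixed by $z_1,\ldots,z_{j-1}$, and let $y>x$ be a point of $R'$ fixed by $z_j$. Replacing $z_j$ by its inverse, we may assume that $z_jx\ge x$. The sequence $(z_j^nx)_{n\ge0}$ is then nondecreasing in $[x,y]$. Its limit in this arc is fixed by $z_1,\ldots,z_j$, since $R$ is Hausdorff. This completes the induction.

The fixed point set $F$ of $Z$ is therefore a $\Gamma$-invariant set meeting every tail. The subgroup $N$ of Lemma \ref{L:germs} contains $Z$, so $N=\Gamma$ by Theorem \ref{T:DH} (\ref{I:DH2}) applied to $\Gamma/Z$. As $\Gamma$ is finitely generated, it fixes a point of $F$, contrary to our assumption.

So some $z\in\{z_1^{\pm1},\ldots,z_k^{\pm1}\}$ satisfies $x<zx$ for all $x$ in a tail of $R'$. For such a point $x$, the set
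\[
A=\bigcup_{n\in\Z}z^n[x,zx]
\]
is an interval on which $z$ has no fixed point. It contains a tail of $R$, since the sequence $(z^nx)_{n\ge0}$ has no limit in $R$. Moreover $A=\bigcup_nz^nS$ for every tail $S$ contained in $A$. Given $\gamma\in\Gamma$, choose $S$ so that $\gamma S$ is also such a tail. Then $\gamma A=\bigcup_nz^n\gamma S=A$.
\end{proof}

The regularity of the conjugacy will follow from the theorem of Herman and Yoccoz \cite{He79,Yo84}: a smooth (resp.\ analytic) circle diffeomorphism with Diophantine rotation number is smoothly (resp.\ analytically) conjugate to a rotation. See also \cite{Gh99} for the rigidity of smooth actions on the circle.

\begin{lemma}\label{L:regularity}
In Proposition \ref{P:line}, assume that the action is smooth (resp.\ analytic). Then $\Gamma$ acts minimally on $A$, and there are a surjective homomorphism $\rho:G\to\SLt$ and a $\rho$-equivariant smooth (resp.\ analytic) diffeomorphism $\theta:A\to\Pt$.
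\end{lemma}
\begin{proof}
Let $\rho$ and $\theta$ be given by Theorem \ref{T:DH} (\ref{I:DH3}). The element $\rho(z)$ is central, and it is nontrivial because $\theta$ is proper. So $\theta$ induces an equivariant monotone map of degree one
\[
\bar\theta:A/\langle z\rangle\longrightarrow\Pt/\langle\rho(z)\rangle ,
\]
whose target is a finite cover of $\mathbb{RP}^1$.

By irreducibility, the image of $\Gamma$ in $\PSL$ is dense. By Selberg's lemma it has a torsion-free subgroup of finite index, which is still dense. So some $\gamma\in\Gamma$ has an elliptic image of infinite order. Let $\alpha$ be its rotation number on $\mathbb{RP}^1$. The number $e^{2\pi i\alpha}$ is an eigenvalue of $\mathrm{Ad}\,\gamma$, hence is algebraic by arithmeticity, and it is not a root of unity. Baker's lower bound for linear forms in logarithms \cite[Theorem 3.1]{Ba75} gives a constant $\kappa$ such that $|q\alpha-p|\ge q^{-\kappa}$ for all integers $p$ and $q\ge2$. Thus $\alpha$ is Diophantine.

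On the target of $\bar\theta$, the element $\gamma$ is analytically conjugate to a rotation of angle $(\alpha+j)/l$, for some integers $j$ and $l\ge1$. This angle is Diophantine as well, and it is also the rotation number of $\gamma$ on $A/\langle z\rangle$. We may therefore choose smooth (resp.\ analytic) coordinates on the two circles in which $\gamma$ is the same irrational rotation. The continuous map $\bar\theta$ commutes with it, so it is a rotation. Hence $\theta$ is a diffeomorphism of the required class. The subgroup generated by $\gamma$ and $z$ already acts minimally on $A$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:C}}
By Theorem \ref{T:DH} (\ref{I:DH1}) and Lemma \ref{L:nofixed}, $\Gamma$ has no global fixed point in the leaf space $V$. Let $A$, $\rho$ and $\theta$ be given by Proposition \ref{P:line} and Lemma \ref{L:regularity}. Put $\tilde U=\pi^{-1}(A)$ and let $U$ be its image in $M$. Then $\theta\circ\pi$ is the required submersion, and the leaves in $U$ are dense in $U$ by minimality. When $\F$ is analytic, so is $\theta$.

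It remains to describe the boundary. If $I\subset V$ is an interval, then $I\cap A$ contains the arc between any two of its points, so it is connected. Hence $I$ contains at most two boundary points of $A$. It follows that $\pi^{-1}(\partial A)$ is an invariant closed hypersurface of $\tilde M$, made of leaves. Its image $\partial U$ is a compact hypersurface of $M$, that is, a finite union of compact leaves. If there is no compact leaf, then $U=M$.
\qed

\subsection{Proof of Corollary \ref{C:homog}}
Replacing $G$ by its universal cover and $\Gamma$ by its preimage, we may assume that $\pi_1(\Gamma\backslash G)=\Gamma$. If there is an analytic foliation, we apply Theorem \ref{THM:C} on a cover of degree at most two where it is co-oriented. We obtain a surjection $G\to\SLt$. Conversely, if $\mathfrak{sl}_2(\R)$ is a factor of the Lie algebra, then the preimage of the upper triangular matrices is a subalgebra of codimension one. The corresponding left-invariant foliation of $G$ descends to $\Gamma\backslash G$.
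\qed

\section{Amenable fundamental groups}\label{S:amenable}

For amenable groups, the theorem of Deroin and Hurtado is replaced by a result of Witte Morris \cite{WM06}: a nontrivial finitely generated amenable left-orderable group surjects onto $\Z$.

\begin{proof}[Proof of Theorem \ref{THM:E}]
We apply Corollary \ref{C:dichotomy} to the action of $\Lambda=\pi_1(M)$ on the leaf space $V$. Suppose first that $\Lambda$ acts coboundedly on an unbounded graph $T(V')$. Since $\Lambda$ has no nonabelian free subgroup, it preserves a set of one or two boundary points by (H1) and (H3). Lemma \ref{L:busemann} then gives the conclusion.

Suppose now that $\Lambda$ fixes a germ, and let $N$ be given by Lemma \ref{L:germs} with $F=V$. If $N\ne\Lambda$, then $\Lambda/N$ surjects onto $\Z$ by \cite{WM06}. If $N=\Lambda$, then $\Lambda$ has a global fixed point, and $H^1(M,\R)\ne0$ by Lemma \ref{L:nofixed}.
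\end{proof}

\end{document}
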